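\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\pt}[1]{\par\smallskip\noindent{\rm(#1)}}

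\begin{document}

\title{Curves and line bundles on projected Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the effective curve classes on any projected Richardson variety,
in any flag variety and any characteristic, form a free monoid. The first Chow
group is torsion-free, the Picard group has a dual basis of globally generated
line bundles, and the nef cone is simplicial. The common rank is computed by a
recursion in the Weyl group. We also obtain the unique decomposition into
indecomposable factors, which can be read off from the roots along any maximal
Bruhat chain. For a simple group, the Picard rank always equals the number of
factors if and only if the flag variety is minuscule or cominuscule. These
results extend Buch's theorems on cominuscule Richardson varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
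\tableofcontents

\section{Introduction}

Let $X=G/P$ be a flag variety over an algebraically closed field of arbitrary
characteristic, with maximal torus and Borel subgroup $T\subset B\subset P$, and
let $\pi:G/B\to X$ be the projection. Two elements $v\le w$ of the Weyl group
$W$ define a Richardson variety $R_{v,w}=\ov{B^-vB/B}\cap\ov{BwB/B}$ and a
\emph{projected Richardson variety} $\Pi_{v,w}=\pi(R_{v,w})$. The Schubert and
Richardson varieties in $X$ have this form, as do the positroid varieties in
Grassmannians \cite{KLS}. In this paper we determine the first Chow group, the
effective curve classes, the Picard group, and the product decompositions of all
of these varieties.

The first Chow group of a Schubert variety has a basis of Schubert curves, and
Mathieu \cite{Ma} showed that all of its line bundles are restricted from $X$.
A Richardson variety usually has no $B$-action, and its Picard rank can exceed
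the rank of $G$. When $X$ is cominuscule, Buch \cite{Bu} proved that a
Richardson variety $Y\subset X$ factors uniquely into indecomposable Richardson
varieties, and that $A_1(Y)$ and $\Pic(Y)$ are dual free abelian groups with one
generator for each factor. An extension to positroid varieties by Almousa, Buch,
and Huang is announced in \cite{Bu}. For an arbitrary projected Richardson
variety $\Pi$, Anderson and Payne \cite{AP} proved that the \emph{degree map}
$\Pic(\Pi)\to\Hom(A_1(\Pi),\Z)$ is injective, and that it is bijective outside
of finitely many positive characteristics; they conjectured that there are no
exceptions. This duality does not detect torsion in $A_1(\Pi)$, and it does not
give the rank, the effective curves, or the ample line bundles. Our main theorem
describes this finer structure.

\begin{thm}\label{thm:main}
Let $\Pi$ be any projected Richardson variety. There are $T$-stable curves
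$C_1,\dots,C_r\subset\Pi$ and line bundles $N_1,\dots,N_r$ on $\Pi$, with
$N_i\cdot C_j=\de_{ij}$, such that the following hold.
\pt{a} The group $A_1(\Pi)$ is free abelian with basis $[C_1],\dots,[C_r]$.
\pt{b} A class $\sum m_i[C_i]$ is effective if and only if all $m_i\ge0$.
\pt{c} The group $\Pic(\Pi)$ is free abelian with basis $N_1,\dots,N_r$.
\pt{d} The bundle $\bigotimes N_i^{a_i}$ is globally generated if and only if it
is nef, if and only if all $a_i\ge0$. It is ample if and only if all $a_i>0$.
\end{thm}

We call $C_1,\dots,C_r$ the \emph{simple curves} of $\Pi$. By part (b), their
classes depend only on the abstract variety $\Pi$, up to order. By part (d),
$\Pi$ has a unique minimal ample line bundle $N_1\otimes\dots\otimes N_r$. A
basis with the properties in (d) was found for Bott--Samelson varieties by
Lauritzen and Thomsen \cite{LT}.

To compute $r$, identify $A_1(G/B)$ with the coroot lattice, and let
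$\Sigma(v,w)$ be the multiset of positive coroots given by the simple curves of
$R_{v,w}$. The \emph{$d$-invariant} of $[v,w]$ is defined by writing its
Kazhdan--Lusztig $R$-polynomial as $q^n-d_{v,w}\,q^{n-1}+\cdots$. Let $\Phi_P$
be the root system of the Levi subgroup of $P$, let $w_{0,P}$ be the longest
element of its Weyl group $W_P$, and let $W^P$ be the set of minimal
representatives for $W/W_P$.

\begin{thm}\label{thm:rank}
Let $v\le w$ in $W$.
\pt{a} We have $\Sigma(1,1)=\emptyset$. If $s=s_\al$ is a simple reflection with
$sw<w$, then
\[
\Sigma(v,w)=\begin{cases}
\Sigma(sv,sw)&\text{if $sv<v$,}\\
\Sigma(v,sw)&\text{if $v<sv\le sw$,}\\
\Sigma(v,sw)\sqcup\{x^{-1}\al^\vee\}&\text{if $v<sv\not\le sw$,}
\end{cases}
\]
where $x\in[v,sw]$ is chosen so that $x^{-1}\al^\vee$ has minimal height.
\pt{b} The Picard rank of $\Pi_{v,w}$ is the number of members of $\Sigma(v,w)$
that do not lie in $\Phi_P^\vee$.
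\pt{c} The Picard rank of $R_{v,w}$ is $d_{v,w}$. For $v,w\in W^P$, the Picard
rank of the Richardson variety $\Pi_{v,w}\subset X$ is
$d_{v,\,ww_{0,P}}-\rank\Phi_P$.
\end{thm}

As in \cite{Bu}, a variety of positive dimension is \emph{indecomposable} if it
is not a product of two varieties of positive dimension. Consider a maximal chain
$v=x_0\lessdot x_1\lessdot\dots\lessdot x_n=w$ in the Bruhat order of $W$, and
write $x_i=s_{\ga_i}x_{i-1}$ with $\ga_i$ a positive root. The \emph{graph} of
this chain has vertices $1,\dots,n$, with $i\ne j$ joined when $\ga_i$ and
$\ga_j$ are not orthogonal. Every projected Richardson variety can be written as
$\Pi_{v,w}$ with $\dim\Pi_{v,w}=\ell(w)-\ell(v)$, so the next result applies to
all of them.

\begin{thm}\label{thm:factor}
Let $\Pi=\Pi_{v,w}$ have dimension $\ell(w)-\ell(v)>0$, and let $c$ be the
number of connected components of the graph of any maximal chain in $[v,w]$.
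\pt{a} The variety $\Pi$ is indecomposable if and only if $c=1$.
\pt{b} There are elements $v=u_0<u_1<\dots<u_c=w$ such that
$\Pi\cong\Pi_{u_0,u_1}\times\dots\times\Pi_{u_{c-1},u_c}$ and each factor is
indecomposable. If $v,w\in W^P$, then the factors can be taken to be Richardson
varieties in $X$.
\pt{c} Every decomposition of $\Pi$ into indecomposable varieties has the same
projections as this one, up to order and isomorphisms of the targets.
\pt{d} These projections identify $A_1(\Pi)$ and $\Pic(\Pi)$ with the direct
sums of the corresponding groups of the factors.
\end{thm}

Product decompositions were obtained in \cite{BR} for classical cominuscule
spaces, and in \cite[\S3]{Bu} for any Richardson variety such that $wv^{-1}$ has
disconnected support. The example $R_{1423,4132}\cong\bP^1\times\bP^1$ from
\cite{Bu} shows that the latter condition is not necessary. It is explained by
the orthogonal roots $\epsilon_1-\epsilon_4$ and $\epsilon_2-\epsilon_3$.

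Our last result gives the exact range of Buch's formula for the Picard rank. Its
positive half includes all positroid varieties.

\begin{thm}\label{thm:range}
Assume that $G$ is simple and $P\ne G$. The following are equivalent.
\pt{a} The flag variety $X=G/P$ is minuscule or cominuscule.
\pt{b} The Picard rank of every projected Richardson variety in $X$ equals its
number of indecomposable factors.
\par\smallskip\noindent
If {\rm(a)} fails and $G$ is not of type $G_2$, then {\rm(b)} already fails for
a Richardson surface in $X$.
\end{thm}

Buch computes $A_1$ from triangles of $T$-stable curves. There are no such
triangles in $G/B$, and we use the quadrilaterals given by Bruhat intervals of
length two instead. The connection between $d_{v,w}$ and these intervals comes
from work of Dyer \cite{Dy}, Patimo \cite{Pa}, and Barkley, Gaetz, and Lam
\cite{BGL}; the last paper identifies $d_{v,w}$ with the smallest size of a
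diamond-generating set of edges. Our main step concerns a simple reflection $s$
with $v<sv$ and $sw<w$, in which case $\SL_2$ acts on $R_{v,w}$. We show that
the divisors $R_{v,sw}$ and $R_{sv,w}$ have the same monoid of effective curves,
and that the monoid of $R_{v,w}$ is obtained from it by adding at most one free
generator. This permits an induction on $\ell(w)$.

Section~\ref{sec:prelim} fixes notation and collects standard facts. In
Section~\ref{sec:chow} we compute $A_1(R_{v,w})$ and $\Pic(R_{v,w})$.
Section~\ref{sec:eff} treats effective curves and proves Theorems~\ref{thm:main}
and~\ref{thm:rank}. Theorem~\ref{thm:factor} is proved in
Section~\ref{sec:prod}, and Theorem~\ref{thm:range} in Section~\ref{sec:comin}.

\section{Richardson varieties}\label{sec:prelim}

\subsection{General notation}

We may assume that $G$ is semisimple and simply connected. Parabolic subgroups
are reduced. Let $\Phi\supset\Phi^+$ be the roots and positive roots, $Q$ and
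$Q^\vee$ the root and coroot lattices, $\rho$ the sum of the fundamental
weights, and $(\,,\,)$ a $W$-invariant inner product. We identify $x\in W$ with
the point $xB\in G/B$. The chart $U_x=xB^-B/B$ is contracted to $x$ by a
one-parameter subgroup of $T$, so any closed $T$-stable set that meets $U_x$
contains $x$. We use the following known results.

\pt{F1} The variety $R_{v,w}$ is irreducible and normal of dimension
$\ell(w)-\ell(v)$, with $T$-fixed points $[v,w]$. In positive characteristic,
$G/B$ has a Frobenius splitting compatible with all $R_{v,w}$
\cite[Lemma~1]{BL}, \cite[Thm.~2.3.1]{BK}.

\pt{F2} We have $\pi_*\cO_{R_{v,w}}=\cO_{\Pi_{v,w}}$. Every projected Richardson
variety equals $\Pi_{v,w}$ for some $v\le w$ with $w\in W^P$, and then
$R_{v,w}\to\Pi_{v,w}$ is birational. The Richardson varieties in $X$ are
obtained when $v,w\in W^P$ \cite[\S\S2--4]{KLS}.

\pt{F3} For $x\in[v,w]$ we have
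$R_{v,w}\cap U_x\cong(R_{v,x}\cap U_x)\times(R_{x,w}\cap U_x)$, where the two
factors correspond to the slices through $x$ \cite{KWY}.

\pt{F4} If a connected solvable linear algebraic group acts on a projective
variety, then every effective $1$-cycle is rationally equivalent to a sum of
stable irreducible curves \cite{Hi,FMSS}.

\pt{F5} Every line bundle on a normal variety with an action of a connected
solvable linear algebraic group can be linearized \cite[Thm.~5.2.1]{Br2}.

\pt{F6} A Bruhat interval of length two has exactly two maximal chains. We call
it a \emph{diamond}. Any two maximal chains of a Bruhat interval are related by
a sequence of \emph{flips}, each of which exchanges the two chains of a diamond.
This follows from shellability \cite[\S2.7]{BB}.
\smallskip

We also use the lifting property of the Bruhat order, and the fact that
comparable elements of a parabolic quotient are joined by a saturated chain of
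$W$ that stays in the quotient \cite[Prop.~2.2.7, Thm.~2.5.5]{BB}.

A morphism $f:Y\to Y'$ of projective varieties is a \emph{contraction} if
$f_*\cO_Y=\cO_{Y'}$. By the rigidity lemma, a morphism from $Y$ to a projective
variety factors through $f$ if it contracts every curve contracted by $f$.

\subsection{$T$-stable curves}\label{sec:edges}

An \emph{edge} is a pair $e=(x,y)$ in $W$ with $x<y=s_\ga x$ for some
$\ga\in\Phi^+$. Its \emph{root} is $\ga_e=\ga$, and its \emph{coroot} is the
positive coroot $\be_e=x^{-1}\ga^\vee$. For each weight $\la$ we have
\begin{equation}\label{eq:edge}
x\la-y\la=\langle\la,\be_e\rangle\,\ga_e\,.
\end{equation}
The edge is a \emph{cover} if $\ell(y)=\ell(x)+1$. The irreducible $T$-stable
curves in $G/B$ are the curves $C_e=C_{x,y}\cong\bP^1$ joining the endpoints of
the edges, and $C_e$ has class $\be_e\in Q^\vee=A_1(G/B)$; see \cite{FW}. We
have $C_{x,y}\subset R_{v,w}$ if and only if $x,y\in[v,w]$. The map $\pi$
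contracts $C_e$ when $\be_e\in\Phi_P^\vee$, in which case we call $e$
\emph{contracted}. Otherwise it maps $C_e$ isomorphically onto its image.

If $x\lessdot y$ with $x\in W^P$ and $y\notin W^P$, then $x$ is the minimal
element of $yW_P$. Therefore a saturated chain that starts in $W^P$ and has no
contracted covers stays in $W^P$.

Let $\Phi'$ be the intersection of $\Phi$ with a plane spanned by roots, with
positive roots $\Phi'\cap\Phi^+$ and dihedral Weyl group $W'$. Each coset $W'x$
has a unique element $\kappa$ with $\kappa^{-1}(\Phi'\cap\Phi^+)\subset\Phi^+$,
which we call its \emph{base point}. For $u\in W'$ and $\ga\in\Phi'$, the roots
$u^{-1}\ga$ and $(u\kappa)^{-1}\ga$ have the same sign. Hence
$u\mapsto u\kappa$ sends the edges of the Coxeter group $W'$ to edges of $W$,
and it preserves their directions and roots.

The following property of Bruhat interval polytopes is well known; see
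\cite{TW}.

\begin{lemma}\label{lem:polytope}
Let $f(x)=\langle x\rho,\xi\rangle$ for $x\in[v,w]$, where $\xi\in Q^\vee$. If
$x$ does not minimize $f$, then an edge, in either direction, joins $x$ to some
$y\in[v,w]$ with $f(y)<f(x)$. The set of minimizers is connected by edges.
\end{lemma}
\begin{proof}
A general point of $R_{v,w}$ lies in $U_x$ for all $x\in[v,w]$. Its $T$-orbit
closure is therefore a toric variety whose polytope has the vertices $x\rho$,
$x\in[v,w]$. The one-dimensional faces of this polytope give $T$-stable curves,
and hence edges. The claims now follow from the corresponding facts about linear
functions on a polytope.
\end{proof}

\subsection{Line bundles}

The next two lemmas are standard for line bundles restricted from $G/B$
\cite{BL}. We need them for all line bundles, so we include the arguments.

\begin{lemma}\label{lem:nef}
Let $L$ be a nef line bundle on $R=R_{v,w}$. The restriction map
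$H^0(R,L)\to H^0(R_{x,y},L)$ is surjective for $v\le x\le y\le w$, and $L$ is
globally generated.
\end{lemma}
\begin{proof}
Let $\cI$ be the ideal sheaf of $R_{v,y}$ in $R$. We claim that
$H^1(R,\cI\otimes L)=0$. Assume first that the characteristic is $p>0$, and let
$\varphi$ be the splitting of the Frobenius map $F$ given by (F1). Choose an
ample line bundle $A$ on $G/B$ with a section $\sigma$ whose non-vanishing locus
is $U_v$. The zero set of $\sigma$ on $R$ is a union of compatibly split
divisors $R_{z,w}$, and it does not contain $R_{v,y}$. Let $q=p^k$ exceed the
multiplicities of $\sigma$ along these divisors.

If a rational function $g$ has a pole of order less than $q$ along a compatibly
split divisor with uniformizer $t$, then $t\varphi^k(g)=\varphi^k(t^qg)$
vanishes on the divisor, so $\varphi^k(g)$ has no pole there. Since $R$ is
normal, $g\mapsto\varphi^k(g/\sigma)$ defines a map
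$F^k_*(\cI\otimes L^q\otimes A)\to\cI\otimes L$. It is left inverse to
$g\mapsto g^q\sigma$. By applying $\varphi$ another $j$ times, we embed
$H^1(R,\cI\otimes L)$ in $H^1(R,\cI\otimes(L^q\otimes A)^{p^j})$. This group
vanishes for large $j$ because $L^q\otimes A$ is ample.

In characteristic zero we spread out $L$ and reduce modulo a large prime. The
degrees on $T$-stable curves do not change, so the reduction is nef by (F4), and
the claim follows by semicontinuity.

Thus sections extend from $R_{v,y}$ to $R$. By symmetry they extend from
$R_{x,y}$ to $R_{v,y}$. The base locus of $L$ is $T$-stable by (F5), and the
case $x=y$ shows that it has no fixed points. It is therefore empty.
\end{proof}

\begin{lemma}\label{lem:chev}
Let $R=R_{v,w}$ have dimension $n$.
\pt{a} For $L_1,\dots,L_n\in\Pic(R)$ we have
\[
L_1\cdots L_n\cdot R=\sum_{v=x_0\lessdot\dots\lessdot x_n=w}\ \
\prod_{i=1}^n L_i\cdot C_{x_{i-1},x_i}\,.
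\]
\pt{b} A line bundle $L$ on $R$ is nef if $L\cdot C_e\ge0$ for all covers $e$ in
$[v,w]$.
\end{lemma}
\begin{proof}
We claim that any line bundle $L$ on $R_{v,y}$ has a rational section $\sigma_y$
with divisor $\sum_{v\le x\lessdot y}(L\cdot C_{x,y})\,R_{v,x}$. It is enough to
treat a very ample $T$-linearized bundle. For $x\in[v,y]$, choose a section
$\sigma_x$ that is a $T$-eigenvector and does not vanish at $x$. It has no zeros
in $U_x$. In particular, $\sigma_y$ can vanish only on the divisors $R_{v,x}$
with $x\lessdot y$. For such an $x$, (F3) gives
$R_{v,y}\cap U_x\cong(R_{v,x}\cap U_x)\times\bA^1$, and $\sigma_y/\sigma_x$ is a
unit times a power $t^b$ of the coordinate on $\bA^1$. Restriction to $C_{x,y}$
shows that $b=L\cdot C_{x,y}$, which proves the claim.

Part (a) follows by induction on $n$. In part (b), each $\sigma_y$ is regular on
$R_{v,y}$ and non-zero at $y$. Hence $L\cdot C_{x,y}\ge0$ for every edge $(x,y)$
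in $[v,w]$, and $L$ is nef by (F4).
\end{proof}

\section{The first Chow group and Picard group in $G/B$}\label{sec:chow}

In this section we give a presentation of $A_1(R_{v,w})$ and prove that this
group is free and dual to $\Pic(R_{v,w})$.

\subsection{Diamond relations}

\begin{lemma}\label{lem:diamond}
Let $[x,z]$ be a diamond with covers $a=(x,y)$, $b=(y,z)$, $a'=(x,y')$, and
$b'=(y',z)$.
\pt{a} The classes $[C_a]$ and $[C_b]$ form a basis of $A_1(R_{x,z})$, and the
map $A_1(R_{x,z})\to Q^\vee$ is injective.
\pt{b} We have $\ga_a\otimes\be_a+\ga_b\otimes\be_b=
\ga_{a'}\otimes\be_{a'}+\ga_{b'}\otimes\be_{b'}$. The pairs $\ga_a,\ga_b$ and
$\ga_{a'},\ga_{b'}$ span the same plane.
\pt{c} If $(\ga_a,\ga_b)=0$, then $a'$ has the same root and coroot as $b$, and
$b'$ has the same root and coroot as $a$.
\end{lemma}
\begin{proof}
Since $x\ne z$, we have $\ga_a\ne\ga_b$ and $\be_a\ne\be_b$, so both pairs are
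linearly independent. By (F3) we have $R_{x,z}\cap U_{y'}\cong\bA^2$. The only
$T$-stable curves in $R_{x,z}$ are those of the four covers, so the complement
of this chart is $C_a\cup C_b$. Thus $[C_a]$ and $[C_b]$ generate
$A_1(R_{x,z})$, and (a) follows. By \eqref{eq:edge}, both tensors in (b)
represent the linear map $\la\mapsto x\la-z\la$, whose image is spanned by
either pair of roots. In (c) the two reflections commute, and
$(x,s_{\ga_b}x)$ and $(s_{\ga_b}x,z)$ are edges with the stated roots and
coroots. Hence $y'=s_{\ga_b}x$.
\end{proof}

\begin{defn}
Let $D[v,w]$ be the abelian group with a generator $[e]$ for each cover $e$ in
$[v,w]$, and with a relation $\sum n_e[e]=0$ whenever $e$ runs over the four
covers of a diamond and $\sum n_e\be_e=0$. We write $[x\lessdot y]$ for the
generator given by $(x,y)$.
\end{defn}

Lemma~\ref{lem:diamond}(a) gives homomorphisms
$D[v,w]\to A_1(R_{v,w})\to Q^\vee$. By construction, the subgroup of $D[v,w]$
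generated by the covers of one diamond maps injectively to $Q^\vee$. It follows
from Lemma~\ref{lem:diamond}(b) and (F6) that the sum
\begin{equation}\label{eq:tensor}
\sum_e\ga_e\otimes[e]\ \in\ Q\otimes D[v,w]
\end{equation}
over the covers of a saturated chain depends only on the endpoints of the chain.

\begin{lemma}\label{lem:gen}
The group $D[v,w]$ is generated by the covers of any maximal chain, and the map
$D[v,w]\to A_1(R_{v,w})$ is surjective.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:diamond}(a) and (F6). The variety
$R_{v,w}$ is stratified by the open Richardson varieties of the intervals
$[x,y]\subset[v,w]$. Deodhar's decomposition \cite{De} gives each stratum a
filtration by closed subsets with differences $\bA^i\times\mathbb G_m^j$; see
\cite[\S3]{AP}. Here $2i+j=\ell(y)-\ell(x)$, and $j\ge1$ if $x\ne y$. When
$\ell(y)-\ell(x)\ge2$, each piece is thus open in an affine space of dimension
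at least two, and its first Chow group vanishes. The second claim follows from
the localization sequence. (See \cite{Hl} for related results in all
dimensions.)
\end{proof}

\subsection{Intervals stable under a simple reflection}\label{sec:setup}

Fix a simple reflection $s=s_\al$ and elements $v\le w$ with $v<sv$ and $sw<w$.
Set
\[
I=[v,w],\qquad I^-=[v,sw],\qquad I^+=[sv,w],\qquad
\Omega=\{x\in I\mid x<sx\}\,,
\]
and let $R$, $R^-$, $R^+$ be the Richardson varieties of the three intervals.
The lifting property shows that $I=\Omega\sqcup s\Omega$, with
$\Omega\subset I^-$ and $s\Omega\subset I^+$. It also shows that $x\le y$,
$x\le sy$, and $sx\le sy$ are equivalent for $x,y\in\Omega$. If $(x,y)$ is an
edge in $\Omega$ with root $\ga$, then $(sx,sy)$ is an edge with root $s\ga$ and
the same coroot.

We say that $I$ is \emph{split} if $sv\not\le sw$. In this case $I^-=\Omega$ and
$I^+=s\Omega$. Left translation by the longest element $w_0$ reverses the Bruhat
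order and preserves the coroots of edges. After replacing $s$ with $w_0sw_0$, it
interchanges the roles of $R^-$ and $R^+$. We refer to this as \emph{symmetry}.

\begin{prop}\label{prop:group}
If $I$ is not split, then the maps $D(I^\pm)\to D(I)$ are isomorphisms. If $I$
is split, then $D(I)=D(I^-)\oplus\Z\,[v\lessdot sv]
=D(I^+)\oplus\Z\,[sw\lessdot w]$.
\end{prop}
\begin{proof}
By symmetry it suffices to treat $I^-$. If $I$ is not split, set $D'=D(I^-)$ and
$h_0=[v\lessdot sv]\in D'$. If $I$ is split, set $D'=D(I^-)\oplus\Z h_0$. Let
$\iota:D'\to D(I)$ be the natural map with $\iota(h_0)=[v\lessdot sv]$. We must
show that $\iota$ is bijective. For $x\in\Omega$ define
\[
h(x)=h_0-\sum_e\langle\ga_e,\al^\vee\rangle\,[e]\ \in\ D'\,,
\]
where the sum is over a saturated chain from $v$ to $x$. This does not depend on
the chain, by \eqref{eq:tensor} for the interval $I^-$.

Let $e=(x,y)$ be a cover in $\Omega$. Then $[x,sy]=\{x,y,sx,sy\}$ is a diamond.
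Since $y^{-1}\al^\vee=x^{-1}\al^\vee-\langle\ga_e,\al^\vee\rangle\be_e$, this
diamond gives the relations
\begin{equation}\label{eq:ladder}
[sx\lessdot sy]=[e]\qquad\text{and}\qquad
[y\lessdot sy]=[x\lessdot sx]-\langle\ga_e,\al^\vee\rangle\,[e]\,.
\end{equation}
Every $x\in\Omega$ is joined to $v$ by a saturated chain in $\Omega$, so
$\iota(h(x))=[x\lessdot sx]$. If $sx\in I^-$, then all the diamonds used here
lie in $I^-$, and $h(x)=[x\lessdot sx]$ holds in $D'$.

Each cover in $I$ has one of the forms $(x,y)$, $(sx,y)$, $(sx,sy)$, $(x,sx)$,
with $x,y\in\Omega$. The first two kinds lie in $I^-$. Define a map $\theta$
from the covers of $I$ to $D'$ by $\theta(e)=[e]$ for these two kinds, and by
\[
\theta(sx,sy)=[x\lessdot y]\,,\qquad\theta(x,sx)=h(x)\,.
\]
We have shown that $\iota\theta(e)=[e]$ for all covers in $I$, and that
$\theta(e)=[e]$ for all covers in $I^-$. Also $\theta(v,sv)=h_0$. Thus $\theta$
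is inverse to $\iota$, provided that it respects the relations. For this it is
enough to show that $\theta$ sends the covers of each diamond into a subgroup of
$D'$ that maps injectively to $Q^\vee$. This is clear for diamonds in $I^-$. Any
other diamond has top element $sz$ with $z\in\Omega$.

Suppose that its bottom element is $x\in\Omega$. Then $x\lessdot z$, and the
four images lie in the subgroup generated by $h(x)$ and $[x\lessdot z]$. These
two elements map to distinct positive coroots, which are linearly independent.

Suppose that the bottom element is $sx$ with $x\in\Omega$. Then $[x,z]$ is a
diamond in $I^-$. Let $D''\subset D'$ be the subgroup generated by its covers.
A middle element of $[sx,sz]$ is either $sy$, with $y\in\Omega$ and
$x\lessdot y\lessdot z$, or it is $z$. The two covers through $sy$ are sent to
$[x\lessdot y]$ and $[y\lessdot z]$, which lie in $D''$. If $z$ is a middle
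element, then $x\lessdot sx\lessdot z$. In this case $D''$ contains
$\theta(sx,z)$, $h(x)=[x\lessdot sx]$, and $h(z)-h(x)$, so it also contains
$\theta(z,sz)=h(z)$. Since $D''$ maps injectively to $Q^\vee$, this completes
the proof.
\end{proof}

Let $H\cong\SL_2$ be the subgroup of $G$ with roots $\pm\al$, and set
$B_H=B\cap H$. Both Schubert varieties defining $R$ are $H$-stable. Hence $R$ is
$H$-stable and $R^-$ is $B_H$-stable.

\begin{prop}\label{prop:extend}
The restriction map $\Pic(R)\to\Pic(R^-)$ is surjective. If $I$ is split, then
some line bundle on $R$ is trivial on $R^-$ and has degree one on $C_{v,sv}$.
\end{prop}
\begin{proof}
Identify $H/B_H$ with $\bP^1$, and set
\[
Z=H\times^{B_H}R^-=\{(gB_H,y)\in\bP^1\times R\mid g^{-1}y\in R^-\}\,.
\]
Write $S=\ov{BswB/B}$. The projection $\psi:Z\to R$ is a restriction of the map
$H\times^{B_H}S\to\ov{BwB/B}$, which is an isomorphism over $BwB/B$. Since
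$w\in\psi(Z)$ and $\dim Z=\dim R$, the map $\psi$ is birational. As $R$ is
normal, we obtain $\psi_*\cO_Z=\cO_R$.

Each fiber of $\psi$ is either finite or all of $\bP^1$. The set $E\subset R$ of
points with fiber $\bP^1$ is the intersection of $\ov{B^-vB/B}$ with
$\{y\mid BHy\subset S\}$. Since $BH$ is a group, the latter set is closed and
$B$-stable. Hence $E$ is a union of varieties $R_{v,z}$. It follows that $E$ is
either empty, or is connected and contains $v$. In the second case $sv\in R^-$,
so $E$ is empty when $I$ is split.

We claim that a line bundle $\cL$ on $Z$ descends to $R$ if it has degree zero
on the fibers over $E$. Let $y\in R$ have maximal ideal $\mathfrak m$. The
restriction of $\cL$ to the scheme-theoretic fiber over $y$ is trivial. Each
sheaf $\mathfrak m^k\cL/\mathfrak m^{k+1}\cL$ is therefore a globally generated
sheaf on a closed subscheme of $\bP^1$, so its first cohomology vanishes. By the
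theorem on formal functions, a trivializing section on the fiber extends over a
neighborhood of $y$. Thus $\cL$ is trivial locally over $R$, so $\psi_*\cL$ is a
line bundle and $\cL=\psi^*\psi_*\cL$.

Let $L\in\Pic(R^-)$. By (F5) we can form the line bundle $H\times^{B_H}L$ on
$Z$, which restricts to $L$ on the fiber $R^-$ over $B_H\in\bP^1$. Its degree on
$\bP^1\times\{y\}$ is independent of $y\in E$, because $E$ is connected. After
twisting by a line bundle from $\bP^1$, it descends to an extension of $L$. If
$I$ is split, then the pullback of $\cO_{\bP^1}(1)$ descends as well. It is
trivial on $R^-$ and has degree one on $C_{v,sv}$, which is the isomorphic image
of $H\times^{B_H}\{v\}$.
\end{proof}

\subsection{Freeness and duality}

\begin{thm}\label{thm:free}
Let $v\le w$ be arbitrary. The map $D[v,w]\to A_1(R_{v,w})$ is an isomorphism of
free abelian groups of rank $d_{v,w}$, and the degree map of $R_{v,w}$ is an
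isomorphism.
\end{thm}
\begin{proof}
We show by induction on $\ell(w)$ that $D[v,w]$ is free, and that every
homomorphism $D[v,w]\to\Z$ is given by the degrees of a line bundle. This is
trivial for $w=1$. Otherwise choose a simple reflection $s$ with $sw<w$. If
$v<sv$, then both claims follow from those for $[v,sw]$ by
Propositions~\ref{prop:group} and~\ref{prop:extend}. If $sv<v$, then $D[v,w]$ is
a direct summand of $D[sv,w]$ by Proposition~\ref{prop:group}. The interval
$[sv,w]$ has just been treated, and both claims follow by restriction.

Proposition~\ref{prop:group} also shows that the rank of $D[v,w]$ equals
$\rank D[sv,sw]$ if $sv<v$, equals $\rank D[v,sw]$ if $v<sv\le sw$, and equals
$\rank D[v,sw]+1$ otherwise. This is the recursion satisfied by $d_{v,w}$
\cite[\S2]{BGL}.

An element in the kernel of $D[v,w]\to A_1(R_{v,w})$ has degree zero against
every line bundle, so it is zero by what we have proved. With
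Lemma~\ref{lem:gen}, this gives the first isomorphism and the surjectivity of
the degree map. A line bundle of degree zero on all curves is globally generated
by Lemma~\ref{lem:nef} and defines a constant morphism, so it is trivial.
\end{proof}

\section{Effective curves}\label{sec:eff}

Given a projective variety $Y$, let $M(Y)\subset A_1(Y)$ denote the monoid of
effective classes.

\subsection{Richardson varieties in $G/B$}

Let $L$ be a $T$-linearized line bundle on $R_{v,w}$, and let $\mu_x$ be the
weight of the fiber of $L^{-1}$ at $x$. For each edge $e=(x,y)$ we have
$\mu_x-\mu_y=(L\cdot C_e)\,\ga_e$. Since line bundles separate curve classes by
Theorem~\ref{thm:free}, the sum
\begin{equation}\label{eq:path}
\sum_e\ga_e\otimes[C_e]\ \in\ Q\otimes A_1(R_{v,w})
\end{equation}
over any directed path of edges in $[v,w]$ depends only on the endpoints of the
path.

We return to the notation of Section~\ref{sec:setup}. By
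Proposition~\ref{prop:group} and Theorem~\ref{thm:free}, we may regard
$A_1(R^-)$ and $A_1(R^+)$ as subgroups of $A_1(R)$. For $x\in\Omega$ we now
write $h(x)=[C_{x,sx}]\in A_1(R)$. For $x\in I$, set
$f(x)=\langle x\rho,\al^\vee\rangle$. This is the height of $x^{-1}\al^\vee$, so
$f$ is positive on $\Omega$ and negative on $s\Omega$.

\begin{prop}\label{prop:monoid}
We have $M(R^-)=M(R^+)$.
\pt{a} If $I$ is split, then $M(R)=M(R^-)\oplus\N\,h(x)$, where $x$ is any
minimizer of $f$ on $\Omega$.
\pt{b} If $I$ is not split, then $M(R)=M(R^-)$.
\end{prop}
\begin{proof}
The connected group $H$ preserves degrees of line bundles, so it acts trivially
on $A_1(R)$. Thus $[C_{sx,sy}]=[C_e]$ for each edge $e=(x,y)$ in $\Omega$. By
applying \eqref{eq:path} to the paths $x\to y\to sy$ and $x\to sx\to sy$, and by
using \eqref{eq:edge}, we obtain
\begin{equation}\label{eq:h}
h(x)-h(y)=k\,[C_e]\quad\text{and}\quad f(x)-f(y)=k\,\langle\rho,\be_e\rangle\,,
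\quad\text{where }k=\langle\ga_e,\al^\vee\rangle\,.
\end{equation}
In particular, $h$ decreases by an element of $M(R^-)$ along any edge in
$\Omega$ on which $f$ decreases, and $h$ is constant along any edge on which $f$
is constant.

By (F4), $M(R)$ is generated by the $TB_H$-stable curves. If such a curve
contains $sx$ with $x\in\Omega$, then it is the closure $C_{x,sx}$ of the
$B_H$-orbit of $sx$. Otherwise both of its fixed points lie in $\Omega$, and it
is contained in $R^-$. Hence $M(R)$ is generated by $M(R^-)$ and the classes
$h(x)$.

Assume that $I$ is split, so that $I^-=\Omega$. By Lemma~\ref{lem:polytope} and
\eqref{eq:h}, the function $h$ takes a single value $h_{\min}$ on the minimizers
of $f$, and $h(x)\in h_{\min}+M(R^-)$ for all $x\in\Omega$. Part (a) follows
because $A_1(R)=A_1(R^-)\oplus\Z\,h(v)$. The $T$-stable curves of $R^+$ are the
$s$-translates of those of $R^-$, so $M(R^+)=M(R^-)$.

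Assume that $I$ is not split. We prove $h(x)\in M(R^-)$ for $x\in\Omega$ by
induction on $f(x)$. Since $sv\in I^-$ and $f(sv)<0<f(x)$,
Lemma~\ref{lem:polytope} gives an edge joining $x$ to some $y\in I^-$ with
$f(y)<f(x)$. If $y\in\Omega$, we are done by \eqref{eq:h} and induction. If
$y=sx$, then $C_{x,sx}\subset R^-$. We may therefore assume that $y=sz$ with
$z\in\Omega$ and $z\ne x$.

Let $\Phi'$ be the set of roots in the plane spanned by $\al$ and the root of
this edge. One of its simple roots is $\al$. Call the other one $\al'$, and set
$t=s_{\al'}$. Let $\kappa$ be the base point of the coset $W'x$. The elements
$u\in W'$ with $u<su$ are the alternating words $tst\cdots$ of length less than
$|W'|/2$. Write $x_i=(tst\cdots)\kappa$, where the word has $i$ letters. We have
$x=x_i$ and $z=x_j$ for some $i\ne j$. Since $x$ and $sz$ differ by a reflection
in $W'$, the difference $i-j$ is even. All elements $x_l$ with $l$ between $i$
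and $j$ lie between $x$ and $z$ in the Bruhat order, so they belong to $\Omega$.
We can thus choose $l$ such that $x_l,x_{l+1},x_{l+2}\in\Omega$ and
$x\in\{x_l,x_{l+2}\}$.

Let $a=(x_l,x_{l+1})$ and $b=(x_{l+1},x_{l+2})$. The curves $C_a$ and $C_b$ lie
in $R^-$. Since $x_{l+2}=tsx_l$, there is also an edge $e=(sx_l,x_{l+2})$ with
root $\al'$. We apply \eqref{eq:path} to two paths from $x_l$ to $x_{l+2}$, and
to two paths from $sx_l$ to $sx_{l+2}$, and obtain
\begin{align*}
\ga_a\otimes[C_a]+\ga_b\otimes[C_b]&=\al\otimes h(x_l)+\al'\otimes[C_e]\,,\\
s\ga_a\otimes[C_a]+s\ga_b\otimes[C_b]&=\al\otimes h(x_{l+2})+\al'\otimes[C_e]\,.
\end{align*}
The four roots on the left are positive roots of $\Phi'$, so they are
non-negative integer combinations of $\al$ and $\al'$. Comparing the
coefficients of $\al$ shows that $h(x_l)$ and $h(x_{l+2})$ lie in
$\N[C_a]+\N[C_b]\subset M(R^-)$. This proves (b), and $M(R)=M(R^+)$ follows by
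symmetry.
\end{proof}

\subsection{Projected Richardson varieties}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pi=\Pi_{v,w}$ and $R=R_{v,w}$. We first show by induction on $\ell(w)$
that $M(R)$ is a free monoid. For $w\ne1$, choose a simple reflection $s$ with
$sw<w$. If $v<sv$, then Proposition~\ref{prop:monoid} identifies $M(R)$ with
$M(R_{v,sw})$ or with $M(R_{v,sw})\oplus\N$. If $sv<v$, then the same
proposition, applied to $[sv,w]$, identifies $M(R)$ with $M(R_{sv,sw})$. This
completes the induction.

Since $T$-stable curves generate $M(R)$, its free generators are the classes of
$T$-stable curves $C'_1,\dots,C'_d$. They form a basis of $A_1(R)$. By
Theorem~\ref{thm:free} there is a dual basis $N'_1,\dots,N'_d$ of $\Pic(R)$.
These bundles are nef, so they are globally generated by Lemma~\ref{lem:nef}.

Number the curves so that $\pi$ contracts $C'_i$ exactly when $i>r$, and set
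$C_i=\pi(C'_i)$ for $i\le r$. Intersecting with an ample bundle from $X$ shows
that the class of any curve contracted by $\pi$ is a combination of the $[C'_i]$
with $i>r$. For $i\le r$, the morphism defined by $N'_i$ therefore factors
through the contraction $R\to\Pi$. Thus $N'_i=\pi^*N_i$ for a globally generated
line bundle $N_i$ on $\Pi$, and we have $N_i\cdot C_j=\de_{ij}$.

Let $C\subset\Pi$ be a $T$-stable curve. By applying (F4) to a curve in
$R\cap\pi^{-1}(C)$ that dominates $C$, we find a $T$-stable curve in $R$ that
maps onto $C$. It does so isomorphically. Hence $M(R)\to M(\Pi)$ is surjective,
and $M(\Pi)$ is generated by $[C_1],\dots,[C_r]$. The bundles $N_i$ show that
these classes are linearly independent, which proves (a) and (b). The map
$\pi^*:\Pic(\Pi)\to\Pic(R)$ is injective by (F2), so a line bundle on $\Pi$ is
determined by its degrees. This proves (c). Part (d) follows, since a globally
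generated line bundle of positive degree on every curve is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The identifications in Proposition~\ref{prop:monoid} are compatible with
pushforward to $G/B$, which gives (a). Part (b) was shown in the preceding
proof, and the first claim of (c) is part of Theorem~\ref{thm:free}.

For $v,w\in W^P$, the preimage of $\Pi_{v,w}$ in $G/B$ is $R=R_{v,ww_{0,P}}$. A
curve in a fiber $P/B$ of $R\to\Pi_{v,w}$ is equivalent to a sum of Schubert
curves in that fiber. For each simple root of $\Phi_P$, the corresponding
Schubert curves are fibers of a single $\mathbb P^1$-bundle with total space
$R$. They are numerically equivalent, so they have the same class in $A_1(R)$.
The contracted curves therefore span a group of rank $\rank\Phi_P$. This is also
the number of contracted simple curves, so the second claim follows from (b).
\end{proof}

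\begin{example}
Let $G=\SL_4$, $v=s_2$, and $w=s_1s_2s_3s_2s_1$. The interval $[v,w]$ is split
for $s=s_1$. The height of $x^{-1}\al_1^\vee$ is minimized on $[v,s_1w]$ by
$x=s_2s_1$, which gives $\al_2^\vee$. We also have
$\Sigma(v,s_1w)=\Sigma(1,s_3s_2s_1)=\{\al_1^\vee,\al_2^\vee,\al_3^\vee\}$. Hence
\[
\Sigma(v,w)=\{\al_1^\vee,\al_2^\vee,\al_2^\vee,\al_3^\vee\}\,.
\]
Thus $R_{v,w}\subset\Fl(4)$ has Picard rank four, and two of its simple curves
have the same class in $\Fl(4)$. Its image $\bP^1\times\bP^1\subset\Gr(2,4)$ has
Picard rank two, in agreement with Theorem~\ref{thm:rank}(b).
\end{example}

\section{Product decompositions}\label{sec:prod}

\subsection{Orthogonal roots}

By Lemma~\ref{lem:diamond}(b) and (F6), the span of the roots of a maximal chain
in $[v,w]$ does not depend on the chain. This span contains $x\rho-v\rho$ for
all $x\in[v,w]$, so by \eqref{eq:edge} it contains the root of every edge in
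$[v,w]$.

Let $V_1$ and $V_2$ be orthogonal subspaces of $Q\otimes\mathbb R$, and assume
that all roots of some maximal chain in $[v,w]$ lie in $V_1\cup V_2$. We say
that a cover has \emph{type $i$} if its root lies in $V_i$. A maximal chain is
\emph{sorted} if its covers of type 1 precede its covers of type 2.

\begin{lemma}\label{lem:sort}
Under these assumptions the following hold.
\pt{a} Every cover in $[v,w]$ has type 1 or type 2, and all maximal chains have
the same number $n_i$ of covers of type $i$.
\pt{b} Any maximal chain can be sorted by flips that permute its roots and
coroots.
\pt{c} All sorted chains reach the same element $u$ after $n_1$ steps. The
covers in $[v,u]$ have type 1, and those in $[u,w]$ have type 2.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:diamond}(b), a flip replaces two covers of type $i$ with two
covers of type $i$. By Lemma~\ref{lem:diamond}(c), a flip of two covers of
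different types interchanges their roots and coroots. This proves (a) and (b).
If a sorted chain reaches $u$ after $n_1$ steps, then $uv^{-1}$ agrees with
$wv^{-1}$ on $V_1$ and is the identity on $V_1^\perp$. This determines $u$. The
last claim follows from (a).
\end{proof}

\begin{prop}\label{prop:product}
There are $T$-equivariant isomorphisms $R_{v,w}\cong R_{v,u}\times R_{u,w}$ and
$\Pi_{v,w}\cong\Pi_{v,u}\times\Pi_{u,w}$, under which the factors correspond to
the slices through $u$ and $\pi(u)$.
\end{prop}
\begin{proof}
Set $R=R_{v,w}$, $R_1=R_{v,u}$, $R_2=R_{u,w}$, and $n=n_1+n_2$. Let $L$ be ample
on $R$. Consider the function on covers that equals $L\cdot C_e$ when $e$ has
type $i$ and is zero otherwise. It respects the relations of a diamond whose
covers all have one type. In any other diamond the relations only identify
opposite covers, which have the same type. By Theorem~\ref{thm:free}, this
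function is given by a line bundle $L_i$. We have $L=L_1\otimes L_2$ and
$L_i|_{R_i}=L|_{R_i}$, and $L_i$ is trivial on $R_{3-i}$. Lemmas~\ref{lem:chev}(b)
and~\ref{lem:nef} show that $L_i$ is globally generated. It defines a surjective
$T$-equivariant morphism
\[
\phi_i:R\to Y_i=\Proj\bigoplus_{k\ge0}H^0(R,L_i^k)\,,
\]
and it is the pullback of an ample line bundle on $Y_i$.

The dimension of $Y_i$ is the largest $k$ with $L_i^k\cdot L^{n-k}\cdot R>0$.
This is $n_i$ by Lemmas~\ref{lem:chev}(a) and~\ref{lem:sort}. Since $L_i$ is
ample on $R_i$, and all sections of its powers extend to $R$ by
Lemma~\ref{lem:nef}, the restriction $\phi_i:R_i\to Y_i$ is a closed immersion.
It is therefore an isomorphism. We obtain a morphism
$\phi=(\phi_1,\phi_2):R\to R_1\times R_2$, which is finite because $L$ is ample.
Only sorted chains contribute to $L_1^{n_1}\cdot L_2^{n_2}\cdot R$ in
Lemma~\ref{lem:chev}(a), so
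\[
L_1^{n_1}\cdot L_2^{n_2}\cdot R=(L^{n_1}\cdot R_1)\,(L^{n_2}\cdot R_2)\,.
\]
Thus $\phi$ has degree one. It is an isomorphism because $R_1\times R_2$ is
normal.

Let $N$ be the pullback to $R$ of an ample line bundle on $X$. The bundles $N$
and $N|_{R_1}\boxtimes N|_{R_2}$ have the same degrees along a sorted chain, so
they are isomorphic by Lemma~\ref{lem:gen} and Theorem~\ref{thm:free}. The
section ring of $N$ on $R$ is hence the Segre product of its section rings on
$R_1$ and $R_2$. By (F2), taking $\Proj$ gives the second isomorphism.
\end{proof}

\subsection{Indecomposable factors}

Each $T$-stable curve in $X$ is the image of some $C_e$, and we call $\ga_e$ its
root. This root is determined by the kernel of the $T$-action on the curve.
Distinct $T$-stable curves through a fixed point have distinct roots.

\begin{lemma}\label{lem:orth}
Let $Y\subset X$ be an irreducible closed $T$-stable subvariety, and assume that
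$Y=Y_1\times Y_2$ as an abstract variety. There are orthogonal subspaces $V_1$
and $V_2$ such that, for each $T$-stable curve $C\subset Y$, there is an index
$i$ for which $C$ maps to a point in $Y_{3-i}$ and has its root in $V_i$.
\end{lemma}
\begin{proof}
By Blanchard's lemma \cite[Thm.~7.2.1]{Br1}, $T$ acts on $Y_1$ and $Y_2$ so that
the projections are equivariant. If $C_1\subset Y_1$ is a $T$-stable curve, then
the curves $C_1\times\{y\}$ with $y\in Y_2^T$ all have the same root, which we
call the root of $C_1$. The same applies to $Y_2$. Let $V_i$ be the span of the
roots of the $T$-stable curves in $Y_i$.

Let $C_1\subset Y_1$ and $C_2\subset Y_2$ be $T$-stable curves with roots $\ga$
and $\de$. These roots are distinct, as they belong to distinct curves through a
fixed point of $C_1\times C_2$. Choose a dominant weight $\la$ with stabilizer
$W_P$, and label each fixed point $xP\in X$ by $x\la$. By \eqref{eq:edge}, the
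four fixed points of $C_1\times C_2$ have labels $\mu$, $\mu+k\ga$, $\mu+l\de$,
and $\mu+k\ga+l\de$, with $kl\ne0$. These four vectors have the same length,
which forces $(\ga,\de)=0$. Hence $V_1\perp V_2$. Finally, if a $T$-stable curve
in $Y$ mapped onto curves in both factors, then these two curves would have the
same root, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $E_1,\dots,E_c$ be the mutually orthogonal subspaces spanned by the roots in
the components of the graph. By applying Lemma~\ref{lem:sort} and
Proposition~\ref{prop:product} repeatedly, we rearrange the chain so that it
passes through elements $v=u_0<\dots<u_c=w$, with the roots of the $j$-th
component occurring between $u_{j-1}$ and $u_j$. We obtain a $T$-equivariant
isomorphism $\Pi\cong\Pi_1\times\dots\times\Pi_c$, in which each
$\Pi_j=\Pi_{u_{j-1},u_j}$ is a slice. Counting dimensions gives
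$\dim\Pi_j=\ell(u_j)-\ell(u_{j-1})$. By Lemma~\ref{lem:orth}, every $T$-stable
curve in $\Pi$ is parallel to a single factor $\Pi_j$, and its root then lies in
$E_j$.

Let $\Pi=Y_1\times Y_2$ be any decomposition, and let $V_1,V_2$ be as in
Lemma~\ref{lem:orth}. Since $R_{v,w}\to\Pi$ is generically finite,
Lemma~\ref{lem:chev}(a) shows that some maximal chain has no contracted covers.
Its roots lie in $V_1\cup V_2$. By Lemma~\ref{lem:sort}(a) the same holds for
the given chain, so each $E_j$ is contained in $V_1$ or $V_2$. The projections
\[
\Pi\to Y_1\qquad\text{and}\qquad\Pi\to\prod_{E_j\subset V_1}\Pi_j
\]
contract the same $T$-stable curves, namely those with root in $V_2$. By (F4)
they contract the same curves. Both maps are contractions, so they agree up to
an isomorphism of the targets. This proves (a). Applying (a) to the factors
shows that they are indecomposable, and (c) follows as well. In particular, $c$
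does not depend on the chain.

If $v,w\in W^P$, we start from a chain in $W^P$. It has no contracted covers,
and sorting preserves this property. The rearranged chain therefore stays in
$W^P$, which completes the proof of (b).

The rearranged chain generates $A_1(R_{v,w})$ by Lemma~\ref{lem:gen}, and this
group maps onto $A_1(\Pi)$. The inclusions of the slices thus give a surjection
$\bigoplus A_1(\Pi_j)\to A_1(\Pi)$. Pushforward to the factors is a left inverse
of this map. This proves (d) for $A_1$, and the claim for $\Pic$ follows by
duality from Theorem~\ref{thm:main}.
\end{proof}

\section{Minuscule and cominuscule flag varieties}\label{sec:comin}

In this section $G$ is simple. Recall that $X=G/P$ is \emph{cominuscule} if $P$
is the maximal parabolic subgroup defined by a simple root $\al$ that has
coefficient at most one in every root. It is \emph{minuscule} if the same
condition holds for $\al^\vee$ and the coroots. Neither case occurs in type
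$G_2$.

\begin{lemma}\label{lem:triangle}
Let $X$ be minuscule or cominuscule, and let $x\lessdot y\lessdot z$ be a chain
whose covers are not contracted and have non-orthogonal roots. Then the other
maximal chain of $[x,z]$ has a contracted cover.
\end{lemma}
\begin{proof}
The roots in the plane spanned by the two given roots form a system $\Phi'$ of
type $A_2$ or $B_2$. Let $\de$ and $\de'$ be its simple roots, and let $\kappa$
be the base point of $W'x$. The sum of the positive roots $\kappa^{-1}\de$ and
$\kappa^{-1}\de'$ is a root, and the sum of their coroots is a coroot. By the
assumption on $X$, one of them lies in $\Phi_P$, say $\kappa^{-1}\de$. Set
$s=s_\de$ and $t=s_{\de'}$. For every $u\in W'$, the edge between $u\kappa$ and
$us\kappa$ is contracted.

Write $x=u\kappa$ and $z=u'\kappa$. The two covers of the chain are also covers
in $W'$, so the lengths of $u$ and $u'$ in $W'$ differ by two. In a dihedral
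group, all elements of the intermediate length lie between $u$ and $u'$. If
$u<us$ or $u's<u'$, then $[x,z]$ therefore has a contracted cover, as required.
Otherwise $u\ne1$ and $u'$ is not the longest element. This forces $\Phi'$ to
have type $B_2$, with $u=s$ and $u'=tst$. The chain $s\lessdot ts\lessdot tst$
has the roots $\de'$ and $ts\de'$, which are orthogonal in type $B_2$. By
Lemma~\ref{lem:diamond}(c), this contradicts the assumption on the roots.
\end{proof}

\begin{lemma}\label{lem:plane}
Assume that $P\ne G$ and that $X$ is neither minuscule nor cominuscule. If $G$
has type $G_2$, assume also that $P=B$. Then some plane meets $\Phi$ in an
irreducible root system of rank two that is disjoint from $\Phi_P$.
\end{lemma}
\begin{proof}
If $P$ is not maximal, choose a path $\al_0,\dots,\al_k$ in the Dynkin diagram
with $k\ge1$ and $\al_0,\al_k\notin\Phi_P$. The plane spanned by the roots
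$\al_0$ and $\al_1+\dots+\al_k$ has the required properties.

Let $P$ be the maximal parabolic subgroup defined by $\al$. The statement is
unchanged by passing to the dual root system, so we may assume that $\al$ is
long. Let $\eta$ be a root of minimal height in which $\al$ has coefficient at
least two. Some simple root has positive inner product with $\eta$. Subtracting
it from $\eta$ gives a root, so by minimality this simple root is $\al$. The
plane spanned by $\al$ and $\eta$ therefore meets $\Phi$ in a system $\Phi'$ of
type $A_2$ or $B_2$, and $\al$ is one of its simple roots. If $\Phi'$ met
$\Phi_P$, then its other simple root would lie in $\Phi_P$. The long simple root
$\al$ of $\Phi'$ would then have coefficient at least two in $\eta$, which is
impossible in these types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Assume (a). By Theorem~\ref{thm:factor} it is enough to show that an
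indecomposable variety $\Pi=\Pi_{v,w}$ of dimension $n=\ell(w)-\ell(v)$ has
Picard rank one. Choose a maximal chain without contracted covers. Let
$\ga_1,\dots,\ga_n$ be its roots, and let $\zeta_1,\dots,\zeta_n\in A_1(\Pi)$ be
the classes of its covers. These classes are non-zero and generate $A_1(\Pi)$.

Let $\prec$ be the partial order on $\{1,\dots,n\}$ generated by the relations
$i\prec j$ for which $i<j$ and $(\ga_i,\ga_j)\ne0$. Its Hasse diagram is
connected by Theorem~\ref{thm:factor}(a). Each linear extension is obtained from
the given one by interchanging consecutive indices with orthogonal roots. By
Lemma~\ref{lem:diamond}, it corresponds to a maximal chain with the same roots
and curve classes in the new order. If $j$ covers $i$ in $\prec$, then
$(\ga_i,\ga_j)\ne0$, and $i$ and $j$ are consecutive in some linear extension.
Lemmas~\ref{lem:triangle} and~\ref{lem:diamond}(a) then show that $\zeta_i$ and
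$\zeta_j$ are multiples of a single class. It follows that all the $\zeta_i$ are
proportional, so $A_1(\Pi)$ and $\Pic(\Pi)$ have rank one.

Now assume that (a) fails. It suffices to find a diamond $[v,w]$ that has no
contracted covers and has a chain with non-orthogonal roots. Indeed, $\Pi_{v,w}$
is then an indecomposable surface by Theorem~\ref{thm:factor}, and it has Picard
rank two by Lemma~\ref{lem:diamond}(a) and Theorem~\ref{thm:rank}(b).

Suppose that Lemma~\ref{lem:plane} applies, and let $\Phi'$ be the root system
it provides. Choose $g\in W$ such that $g\Phi'$ is spanned by two simple roots
of $\Phi$, with reflections $s$ and $t$. Let $v$ be the minimal element of the
double coset $\langle s,t\rangle\,g\,W_P$, and set $w=tsv$. Then
$[v,w]=\{v,sv,tv,tsv\}$, and the chain through $sv$ has non-orthogonal roots.
The coroots of the four covers lie in $(v^{-1}g\Phi')^\vee$. Since
$v^{-1}g\Phi'$ is a $W_P$-translate of $\Phi'$, no cover is contracted. We have
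$v\in W^P$, and hence $w\in W^P$, so $\Pi_{v,w}$ is a Richardson surface in $X$.

In the remaining case $G$ has type $G_2$ and $W_P=\{1,s\}$. Let $t=s_\al$ be the
other simple reflection, and take $v=s$ and $w=tst$. The four elements of
$[v,w]$ lie in distinct cosets of $W_P$. The chain through $ts$ has the roots
$\al$ and $ts\al$, which are not orthogonal in type $G_2$. This completes the
proof.
\end{proof}

\end{document}
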